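# A short proof of the Mai–Speicher–Yin theorem on the free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai, Speicher and Yin proved that operators $X_1,\dots,X_n$ in a finite von Neumann algebra generate the free skew field exactly when $\sum_k[T_k,X_k]=0$ has no nonzero finite-rank solution. We give a short proof of all five equivalences in their theorem. The main step is an explicit factorization of an arbitrary polynomial matrix, valid for operators on any Hilbert space. It yields the equality of von Neumann rank and inner rank directly. The proof uses only linear algebra and the basic properties of affiliated operators. The existence of the free field comes out as a by-product.

## 1. Introduction

### The theorem

Let $R=\mathbb C\langle x_1,\dots,x_n\rangle$. A *polynomial matrix* is a matrix over $R$. It is *linear* if its entries have degree at most one. The *inner rank* $\rho(P)$ is the least $r\ge 0$ such that $P=CB$ for polynomial matrices $C,B$, where $B$ has $r$ rows. Empty matrices are allowed, so $\rho(0)=0$. An $N\times N$ matrix $P$ is *full* if $\rho(P)=N$.

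Rings and homomorphisms are unital. The *division closure* of a subring of a ring $U$ is the smallest subring that contains it and is closed under those inverses that exist in $U$.

The *free field* $\mathcal D$ is the skew field that contains $R$, is generated by $R$ as a skew field, and satisfies
$$
\operatorname{rk}_{\mathcal D}P=\rho(P)\qquad\text{for every polynomial matrix }P. \tag{1}
$$
This is the standard description of the universal field of fractions of $R$ [Co, §7.5], and the one used in [MSY, Theorem 4.1]. Its existence and uniqueness are reproved in Section 4.

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(\mathcal M,\tau)$. Let $\mathcal A$ be the $*$-algebra of affiliated operators. For a matrix $Z$ over $\mathcal A$, let $\operatorname{rk}Z$ be the value of $\operatorname{Tr}\otimes\tau$ on the projection onto the closure of its range.

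**Theorem 1** (Mai–Speicher–Yin [MSY, Theorem 1.1]). *For any tuple $X=(X_1,\dots,X_n)$ of not necessarily selfadjoint elements of $\mathcal M$, the following are equivalent.*

- **(i)** *Evaluation at $X$ extends to an injective homomorphism $\mathcal D\to\mathcal A$ whose image is the division closure of $\mathbb C\langle X_1,\dots,X_n\rangle$.*
- **(ii)** *$P(X)$ is invertible over $\mathcal A$ for every full linear matrix $P$.*
- **(iii)** *$P(X)$ is invertible over $\mathcal A$ for every full polynomial matrix $P$.*
- **(iv)** *$\operatorname{rk}P(X)=\rho(P)$ for every square polynomial matrix $P$.*
- **(v)** *$\Delta(X)=n$.*

Here $\Delta$ is the invariant of Connes and Shlyakhtenko [CS]. By definition, $n-\Delta(X)$ is the $\mathcal M\bar\otimes\mathcal M^{\mathrm{op}}$-dimension of the Hilbert–Schmidt closure of the space of finite-rank tuples $(T_k)$ on $L^2(\mathcal M,\tau)$ with $\sum_k[T_k,JX_kJ]=0$, where $J$ is Tomita's conjugation. Only the zero Hilbert module has dimension zero. Conjugating by $J$ therefore shows that (v) says exactly this:
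$$
\text{if $T_1,\dots,T_n$ have finite rank and }\sum_{k=1}^n[T_k,X_k]=0,\text{ then }T_1=\dots=T_n=0. \tag{$*$}
$$

### Previous proofs

Linnell [Li] realized the free field using the generators of a free group. The general theorem is proved in [MSY] in three stages.

1. The equivalence (v)⇔(ii) is proved through an auxiliary condition and an induction on matrix size. This uses two structure theorems of Cohn: the full-minor theorem, applied through the fact that $R$ is a Sylvester domain, and the zero-block normal form for linear matrices.
2. The implication (ii)⇒(i) uses linear representations of rational functions, stable finiteness of $\mathcal A$, and a proof that evaluation does not depend on the representation.
3. The rank formula (iv) is deduced from (i).

A second route to (v)⇒(iv) and (i) can be assembled from the literature, though I have not seen it written out. Clearing denominators turns $(*)$ into $\operatorname{Tor}^R_1(\mathcal A,\mathcal A)=0$; compare [Y, Lemma 3.2]. One can then apply Jaikin-Zapirain's homological criterion for a rank function to be the inner rank ([J, Corollary 2.5], restated in [JS, §2.4]). The other hypotheses of that criterion come from the von Neumann regularity of $\mathcal A$ and from Cohn's theorem that submodules of free $R$-modules are free.

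Recently, Augat, Martin, Shamovich and Tornes [AMST] proved an analogue for noncommutative analytic functions. They assume the stronger trace-class version of $(*)$ and use realizations by linear pencils. Yin [Y] uses Theorem 1 as an input to rationality criteria.

### What is new

Let $X_1,\dots,X_n$ be bounded operators on any Hilbert space $H$. Call a factorization $P=CB$ into polynomial matrices *tight* if
$$
\ker B(X)=\ker P(X)\qquad\text{and}\qquad \ker B(X)^*=0 .
$$

**Theorem 2.** *The following are equivalent.*

- **(a)** *$X$ satisfies $(*)$.*
- **(b)** *Every polynomial matrix has a tight factorization.*
- **(c)** *Every square linear matrix has a tight factorization.*

To my knowledge this theorem, and the resulting proof of Theorem 1, are new. In the tracial setting, a tight factorization shows that $\operatorname{rk}P(X)$ is the number of rows of $B$, and (iv) follows at once.

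The simplification is that the hard implication (v)⇒(iv) is proved for all polynomial matrices by a single construction. We need no full-minor theorem, zero-block normal form, linearization of rational functions, freeness theorem for submodules, or homological algebra. No result of [MSY] is assumed.

Several ingredients are borrowed, and each is proved where it is used.

- The generators in Step 1 below come from Lewin's Schreier technique [Le]; see also [BR, Chapter 2]. Modules of relations are also central in [J].
- Pairing a derivative with kernel and cokernel vectors goes back to [ChS, MSW]. For linear matrices it appears in [MSY, Lemma 3.4].
- The linear matrix in (c)⇒(a) is essentially that of [MSY, Lemma 3.5].
- Lemma 3 is the classical Cramer rule for rational closures [Co, §7.1].

## 2. Proof of Theorem 2

Inner products are linear in the first variable. For a polynomial matrix $P$ and $Y\in B(H)^n$, put
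$$
\partial_YP=\frac{d}{dz}P(X+zY)\Big|_{z=0}.
$$
On a word, $\partial_Y$ replaces one letter $x_k$ at a time by $Y_k$, evaluates the other letters at $X$, and sums the results. Thus
$$
\partial_Y(CB)=(\partial_YC)\,B(X)+C(X)\,\partial_YB. \tag{2}
$$
If $Y_k=[X_k,Z]$ for some $Z\in B(H)$, the sum telescopes:
$$
\partial_YP=P(X)Z-ZP(X), \tag{3}
$$
where $Z$ acts on each component.

### (a)⇒(b)

Let $P$ have $N$ columns. Write $R^N$ for the left $R$-module of rows, with unit rows $\varepsilon_1,\dots,\varepsilon_N$. Each row $s$ gives an operator $s(X):H^N\to H$. Put
$$
K=\ker P(X),\qquad S=\{s\in R^N: s(X)f=0\text{ for all }f\in K\}.
$$
Then $S$ is a left submodule containing the rows of $P$. We will take the rows of $B$ from a suitable generating set of $S$.

**Step 1: the factorization.** A *monomial* is a row $w\varepsilon_j$, where $w$ is a word. The monomials form a $\mathbb C$-basis of $R^N$. If $\mu$ is a monomial and $w$ a word, we call $\mu$ a *suffix* of $w\mu$. It is a *proper* suffix if $w\ne1$.

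By Zorn's lemma, choose a maximal set $\Gamma$ of monomials that is closed under taking suffixes and is linearly independent modulo $S$. It may be empty. Let $V$ be its linear span.

Call a monomial $m\notin\Gamma$ a *border monomial* if all its proper suffixes lie in $\Gamma$. Thus the border monomials are those $\varepsilon_j$ and $x_kt$, with $t\in\Gamma$, that are not in $\Gamma$. By maximality, for each border monomial $m$ there is a row
$$
b_m\in S\qquad\text{with}\qquad b_m-m\in V.
$$

Let $S'\subseteq S$ be the submodule generated by the $b_m$. The space $V+S'$ contains every $\varepsilon_j$ and is stable under left multiplication by every $x_k$. It is therefore all of $R^N$. Since $V\cap S=0$, we get $S'=S$.

Hence $P=CB$, where $B$ has rows $b_m$ indexed by some finite set $F$ of border monomials. The factorization gives $\ker B(X)\subseteq K$. The reverse inclusion holds because each $b_m$ lies in $S$.

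It remains to show that every $e=(e_m)_{m\in F}\in\ker B(X)^*$ is zero.

**Step 2: isolating the components of $e$.** For a monomial $\mu$, define a linear map $R^N\to R$, written $s\mapsto s/\mu$, by deleting the suffix $\mu$. That is, $(w\mu)/\mu=w$, and monomials that do not have $\mu$ as a suffix go to $0$.

Every monomial occurring in $b_m$ has all its proper suffixes in $\Gamma$, and $m$ is the only border monomial occurring in $b_m$. Hence, for $m,m'\in F$,
$$
b_m/m'=\delta_{mm'},\qquad
\partial_Yb_m=\sum_{k=1}^n\sum_{t\in\Gamma}\bigl(b_m/(x_kt)\bigr)(X)\;Y_k\;t(X). \tag{4}
$$

For each monomial $\mu$, put
$$
g_\mu=\sum_{m\in F}(b_m/\mu)(X)^*e_m\in H .
$$
Only finitely many $g_\mu$ are nonzero. By (4), $g_m=e_m$ for $m\in F$. Also $g_{\varepsilon_j}=0$, because it is the $j$th component of $B(X)^*e$. So it suffices to prove that $g_{x_kt}=0$ for all $k$ and all $t\in\Gamma$.

**Step 3: applying $(*)$.** Fix $f\in K$ and define finite-rank operators
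$$
T_k=\sum_{t\in\Gamma}\langle\,\cdot\,,g_{x_kt}\rangle\;t(X)f .
$$
By (4),
$$
\sum_k\operatorname{Tr}(T_kY_k)=\langle(\partial_YB)f,e\rangle\qquad\text{for all }Y\in B(H)^n.
$$
Take $Y_k=[X_k,Z]$ and use (3):
$$
\operatorname{Tr}\Bigl(\sum_k[T_k,X_k]\,Z\Bigr)=\langle Zf,B(X)^*e\rangle-\langle ZB(X)f,e\rangle=0 .
$$
As $Z$ is arbitrary, $\sum_k[T_k,X_k]=0$. By $(*)$, every $T_k$ is zero.

This holds for every $f\in K$, and the vectors $g_\mu$ do not depend on $f$. So for each $k$ and each $\eta\in H$, the row $\sum_{t\in\Gamma}\langle\eta,g_{x_kt}\rangle\,t$ lies in $S$. Its coefficients vanish, because $\Gamma$ is independent modulo $S$. Hence $g_{x_kt}=0$, as required.

### (b)⇒(c)⇒(a)

The first implication is trivial. Assume (c), and let $T_1,\dots,T_n$ be finite-rank operators with $\sum_k[T_k,X_k]=0$. Set $x_0=1$, $X_0=1$ and $T_0=-\sum_{k=1}^nX_kT_k$. Then
$$
\sum_{k=0}^nX_kT_k=0=\sum_{k=0}^nT_kX_k .
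$$

Choose an orthonormal family $f=(f_1,\dots,f_N)$ whose span contains the ranges of all the $T_k$ and $T_k^*$. Define a linear matrix $A$ by
$$
A_{ij}=\sum_{k=0}^n\langle T_kf_i,f_j\rangle\,x_k .
$$
Then
$$
(A(X)f)_i=\sum_{k=0}^nX_kT_kf_i=0,\qquad (A(X)^*f)_j=\sum_{k=0}^nX_k^*T_k^*f_j=0 .
$$

Let $A=CB$ be tight. Equality of the kernels gives $B(X)f=0$, and injectivity of $B(X)^*$ gives $C(X)^*f=0$. By (2), $\langle(\partial_YA)f,f\rangle=0$ for every $Y$. For $Y_k=T_k^*$ this reads
$$
\sum_{k=1}^n\sum_{i=1}^N\|T_kf_i\|^2=0 .
$$
Each $T_k$ also vanishes on the orthogonal complement of the $f_i$, since their span contains the range of $T_k^*$. So $T_1=\dots=T_n=0$. ∎

## 3. Proof of Theorem 1

We use the following standard facts about matrices over $\mathcal A$. They follow from polar decomposition and the faithfulness of the trace; see [Lü, Chapters 1 and 8] for background. Here $\dim\ker Z$ is the value of $\operatorname{Tr}\otimes\tau$ on the kernel projection.

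- **(R1)** If $Z$ has $N$ columns, then $\operatorname{rk}Z=\operatorname{rk}Z^*=N-\dim\ker Z$.
- **(R2)** $\operatorname{rk}(ZZ')\le\min(\operatorname{rk}Z,\operatorname{rk}Z')$ and $\operatorname{rk}(Z\oplus Z')=\operatorname{rk}Z+\operatorname{rk}Z'$.
- **(R3)** An $N\times N$ matrix is zero if and only if its rank is $0$, and invertible if and only if its rank is $N$.

In particular, invertible factors do not change the rank, passing to a submatrix does not increase it, and $\operatorname{rk}P(X)\le\rho(P)$ for every polynomial matrix $P$.

### Equivalence of (ii)–(v)

**(v)⇒(iv).** Let $P$ be any polynomial matrix. By Theorem 2 it has a tight factorization $P=CB$. If $B$ has $r$ rows, then (R1) gives
$$
\operatorname{rk}P(X)=\operatorname{rk}B(X)=\operatorname{rk}B(X)^*=r\ge\rho(P).
$$
The reverse inequality was noted above.

**(iv)⇒(iii)⇒(ii).** The first implication is (R3), and the second is trivial.

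**(ii)⇒(v).** Let $A$ be a square linear matrix. Write $A=CB$, where $B$ has $r=\rho(A)$ rows. By (1), $A$ has rank $r$ over the skew field $\mathcal D$, so it has an $r\times r$ submatrix that is invertible over $\mathcal D$. This submatrix is linear and full. Hence (ii) gives
$$
r\le\operatorname{rk}A(X)\le\operatorname{rk}B(X)\le r .
$$
By (R1) and faithfulness, $\ker B(X)^*=0$ and the inclusion $\ker B(X)\subseteq\ker A(X)$ is an equality. The factorization is therefore tight, and Theorem 2 gives (v).

### Equivalence with (i)

**(i)⇒(iii).** A full matrix is invertible over $\mathcal D$ by (1), and homomorphisms preserve invertibility.

For the last implication we use the following elementary lemma.

**Lemma 3.** *Let $R\to U$ be a ring homomorphism, and use it to view polynomial matrices as matrices over $U$. For every $g$ in the division closure of the image of $R$, there are $N\geq 1$, a polynomial matrix $Q$, and $E,E'\in GL_{N+1}(U)$ such that $Q=E\,(I_N\oplus g)\,E'$ over $U$.*

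*Proof.* Let $L$ be the set of all elements $uP^{-1}v$, where $u$ is a polynomial row, $v$ is a polynomial column, and $P$ is a square polynomial matrix invertible over $U$. It contains the image of $R$. It is a subring, because
$$
uP^{-1}v+u'P'^{-1}v'=\begin{pmatrix}u&u'\end{pmatrix}\begin{pmatrix}P&0\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},
$$
$$
uP^{-1}v\cdot u'P'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}P&-vu'\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
$$
Every $g=uP^{-1}v\in L$ has the required property:
$$
Q:=\begin{pmatrix}P&v\\-u&0\end{pmatrix}=\begin{pmatrix}P&0\\-u&1\end{pmatrix}\begin{pmatrix}I&0\\0&g\end{pmatrix}\begin{pmatrix}I&P^{-1}v\\0&1\end{pmatrix}.
$$
If $g$ is invertible in $U$, then so is $Q$, and $g^{-1}$ is the last diagonal entry of $Q^{-1}$. Thus $g^{-1}\in L$. So $L$ contains the division closure. ∎

**(iv)⇒(i).** We construct the graph of the extension. Map $R$ to $U=\mathcal D\times\mathcal A$ by $p\mapsto(p,p(X))$, and let $G$ be the division closure of the image.

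Given $(d,a)\in G$, take $Q$ from Lemma 3 and compute its rank in each coordinate. By (1) and (iv),
$$
N+\operatorname{rk}_{\mathcal D}d=\rho(Q)=N+\operatorname{rk}a .
$$
So $d$ and $a$ are both zero or both invertible. Hence $G$ is a skew field, and the coordinate projections $\pi_1,\pi_2$ are injective on $G$.

Each image $\pi_i(G)$ is the division closure of $\pi_i(R)$. Indeed, $\pi_i(G)$ is a skew field, so it contains that closure. Conversely, the preimage in $G$ of that closure is a skew subfield containing $R$, so it is all of $G$.

In particular $\pi_1:G\to\mathcal D$ is an isomorphism, and $\pi_2\circ\pi_1^{-1}$ is the homomorphism required in (i). This completes the proof of Theorem 1. ∎

## 4. By-product: the free field exists

The statement of Theorem 1 presupposes the free field, and we used its defining property (1). To show that no difficulty is hidden there, we now construct it. We use only Lemma 3 and the implication (v)⇒(iv), whose proofs do not involve $\mathcal D$.

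Let $X_k$ be left translation by the $k$th generator $\gamma_k$ on $\ell^2(\mathbb F_n)$, and let $\mathcal M$ be the group von Neumann algebra. We check $(*)$ by the usual dual-system argument; compare [MSY, §6.2].

Fix $j$, and let $Z$ be the projection onto the closed span of the reduced words that end in the letter $\gamma_j$. Left multiplication by $\gamma_k$ changes whether a word ends in $\gamma_j$ only when $k=j$ and the word is empty. Hence $[X_k,Z]=0$ for $k\ne j$, and
$$
[X_j,Z]=-\langle\,\cdot\,,\delta_1\rangle\,\delta_{\gamma_j}.
$$
Right translations commute with every $X_k$. Multiplying $-Z$ on both sides by suitable right translations, we obtain for any matrix unit $W$ an operator $Z'$ with $[X_k,Z']=\delta_{jk}W$. If finite-rank operators $T_k$ satisfy $\sum_k[T_k,X_k]=0$, then
$$
0=\operatorname{Tr}\Bigl(\sum_k[T_k,X_k]\,Z'\Bigr)=\operatorname{Tr}(T_jW).
$$
All matrix entries of $T_j$ therefore vanish, which proves $(*)$.

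It follows that $\operatorname{rk}P(X)=\rho(P)$ for every polynomial matrix $P$. In particular, $R$ embeds in $\mathcal A$. By Lemma 3, every element of the division closure of $R$ in $\mathcal A$ has integer rank, so it is zero or invertible. The division closure is thus a skew field generated by $R$. By Gaussian elimination and (R2), rank over this skew field agrees with $\operatorname{rk}$. So it satisfies (1).

Uniqueness follows from the graph argument for (iv)⇒(i), applied to the product of two such skew fields. This recovers both Cohn's existence theorem and Linnell's realization of the free field.
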